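\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\B}{\mathfrak{B}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\qti}{\widetilde{q}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ot}{\otimes}
\newcommand{\gdim}{\operatorname{GKdim}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title[A proof by counting roots]
{Finite GK-dimension and finite root systems: a proof by counting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

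\begin{abstract}
We give a short proof of a theorem of Angiono and Garc\'ia Iglesias: the root system of a Nichols algebra of diagonal type is finite whenever the algebra has finite Gelfand--Kirillov dimension. Rank three, Cartan type and all higher ranks are reduced to rank two by a single counting argument, and rank two is also proved anew. The proof needs no classification, no inspection of diagrams and no computer.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article returns to a question raised by Heckenberger in \cite[\S 3]{H1}: does polynomial growth force a Nichols algebra of diagonal type to have finitely many PBW generators? The affirmative answer was conjectured in \cite{AAH1} and is now known. Our purpose is to give a simple proof of it.

\begin{theorem}\label{thm:main}
Let $(V,c)$ be a finite-dimensional braided vector space of diagonal type over an algebraically closed field of characteristic zero. If $\gdim\B(V)<\infty$, then the root system of $V$ is finite.
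\end{theorem}

The theorem was established in three stages:
\begin{itemize}
\item for $\dim V=2$ and for affine Cartan type, by Andruskiewitsch, Angiono and Heckenberger \cite{AAH2};
\item for Cartan type and for $\dim V=3$, by Angiono and Garc\'ia Iglesias \cite[Theorems 5.1 and 6.1]{AG1};
\item in the remaining ranks, by the same two authors \cite{AG2}.
\end{itemize}
To our knowledge this is the only proof in the literature. It uses subquotients of $\B(V)$ to discard the diagrams that are missing from Heckenberger's classification \cite{H2}. Cartan type is handled through the list of compactly hyperbolic Cartan matrices. Ranks three to seven take a long case analysis, completed with \texttt{GAP}.

\medbreak

We use none of these results. Besides basic properties of Nichols algebras, we rely on Kharchenko's PBW theorem and on Heckenberger's reflections. The starting point is a count that goes back to Rosso \cite{R}: when $\gdim\B(V)<\infty$, only $O(\log n)$ roots have degree at most $n$.

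Suppose that the root system is infinite but that its rank two parts are finite. One can then reflect indefinitely while returning to bases that contain a given real root $\alpha$. As a result, at every large scale either there are many roots, or $\alpha$ is a difference of two roots of that scale. Since $k^2$ differences require $k$ roots, there are too many roots in both cases. This argument replaces all the case analysis of \cite{AG1,AG2}.

In rank two, an infinite root system of logarithmic growth consists of finitely many orbits of a hyperbolic matrix. A central limit theorem then shows that the translates of the Hilbert series by roots of unity typically have very different absolute values. This is impossible, because their inverses satisfy a linear relation.

\medbreak

The paper is organized as follows. In \S\ref{sec:pre} we state the facts that we quote, and in \S\ref{sec:count} we prove two elementary lemmas on roots. The reduction to rank two is Theorem \ref{thm:reduction} in \S\ref{sec:higher}. A reader who accepts the rank two theorem of \cite{AAH2}, as \cite{AG1,AG2} do, can stop there. In \S\ref{sec:rank2} we give an independent proof of that result, Theorem \ref{thm:rank2}. Together, these two theorems prove Theorem \ref{thm:main}, and so both main theorems of \cite{AG1}.

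\section{Preliminaries}\label{sec:pre}

The ground field $\Bbbk$ is algebraically closed of characteristic zero. We set $\I=\{1,\dots,\theta\}$ and write $(\alpha_i)_{i\in\I}$ for the canonical basis of $\Z^\theta$. The \emph{norm} of $\beta=\sum b_i\alpha_i$ is $|\beta|=\sum|b_i|$, and $t^\beta=\prod t_i^{b_i}$. General references for this section are \cite{AA2,HS}; a summary with our conventions is in \cite[\S 2.3]{AAH2}.

\subsection{Nichols algebras of diagonal type}

Let $V$ have basis $(x_i)_{i\in\I}$ and braiding $c(x_i\ot x_j)=q_{ij}x_j\ot x_i$. We extend $\bq=(q_{ij})$ to a bicharacter $(\alpha,\beta)\mapsto q_{\alpha\beta}$ of $\Z^\theta$, and put $\qti_{\alpha\beta}=q_{\alpha\beta}q_{\beta\alpha}$. The \emph{diagram} of $\bq$ has vertices $i\in\I$ labelled by $q_{ii}$, with an edge labelled by $\qti_{ij}=q_{ij}q_{ji}$ between $i\ne j$ when $\qti_{ij}\neq1$.

The Nichols algebra $\B=\B_\bq=\B(V)$ is an $\N_0^\theta$-graded braided Hopf algebra, generated by the primitive elements $x_i$ of degree $\alpha_i$. Its coproduct $\Delta$ is multiplicative for the product
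\[
(a\ot b)(a'\ot b')=q_{\deg b,\deg a'}\,aa'\ot bb'.
\]
For $y$ of degree $\beta$ we write $(\ad_c x_i)y=x_iy-q_{\alpha_i\beta}\,yx_i$.

\subsection{Root systems}\label{subsec:roots}

Let $\hgt(\beta)\ge2$ be the order of $q_{\beta\beta}$ if this is a root of unity other than $1$, and let $\hgt(\beta)=\infty$ otherwise. By \cite{Kh}, there is a totally ordered set $L$ of homogeneous elements such that the products
\[
\ell_1^{m_1}\cdots\ell_k^{m_k},\qquad k\ge0,\quad \ell_1>\dots>\ell_k\in L,\quad 0<m_i<\hgt(\deg\ell_i),
\]
form a basis of $\B$. (In this normalization, a power $\ell^{\hgt(\deg\ell)}$ that is needed for the basis counts as a further generator. This does not affect finiteness.)

The set of positive roots is $\varDelta_+=\{\deg\ell:\ell\in L\}$, and $\varDelta=\varDelta^\bq=\varDelta_+\cup-\varDelta_+$. The multiplicity $\mult(\pm\beta)$ is the number of $\ell\in L$ of degree $\beta$. Thus the Hilbert series of $\B$ is
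\begin{equation}\label{eq:hilbert}
H(t)=\prod_{\beta\in\varDelta_+}f_\beta(t^\beta)^{\mult(\beta)},
\qquad f_\beta(z)=\sum_{0\le j<\hgt(\beta)}z^j.
\end{equation}
The series $H$, the roots and their multiplicities depend only on the diagram.

For $J\subseteq\I$, the $x_j$ with $j\in J$ generate the Nichols algebra of $(q_{ij})_{i,j\in J}$, whose set of roots is $\varDelta\cap\sum_{j\in J}\Z\alpha_j$. In particular, $\varDelta\cap\Z\alpha_i=\{\pm\alpha_i\}$. The set $\varDelta$ is the union of the sets of roots of the connected components of the diagram.

\subsection{Weyl groupoid}

Assume that $\gdim\B_\bq<\infty$. By \cite[Lemma 20]{R}, the numbers
\[
m_{ij}=\min\{m\in\N_0:(1+q_{ii}+\dots+q_{ii}^m)(1-q_{ii}^m\qti_{ij})=0\},\qquad i\ne j,
\]
are finite. Define $s_i\in\mathrm{GL}(\Z^\theta)$ by $s_i\alpha_i=-\alpha_i$ and $s_i\alpha_j=\alpha_j+m_{ij}\alpha_i$, and let $\rho_i\bq=(q_{s_i\alpha_j,s_i\alpha_k})_{j,k}$. By \cite[\S 4]{H1} and \cite{AA1}, we have $\gdim\B_{\rho_i\bq}=\gdim\B_\bq$, and $s_i$ maps $\varDelta^{\rho_i\bq}$ onto $\varDelta^\bq$ preserving multiplicities. The matrices $\bq$ and $\rho_i\bq$ define the same $s_i$.

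As in \cite{H1}, we keep $\varDelta$ fixed and regard reflections as changes of basis. For a basis $\Pi$ of $\Z^\theta$, put $\bq^\Pi=(q_{\gamma\eta})_{\gamma,\eta\in\Pi}$. The \emph{reflection of $\Pi$ at $\gamma\in\Pi$} is
\[
s_\gamma\Pi=\{-\gamma\}\cup\{\eta+m_{\gamma\eta}\gamma:\eta\in\Pi,\ \eta\ne\gamma\},
\]
where $m_{\gamma\eta}$ is computed from $\bq^\Pi$. A \emph{base} is a basis obtained from the canonical one by finitely many reflections, and a \emph{real root} is an element of a base. Let $\varDelta_+(\Pi)=\varDelta\cap\N_0\Pi$. Every base $\Pi$ has the following properties.
\begin{itemize}
\item[(B1)] $\gdim\B_{\bq^\Pi}<\infty$. In coordinates relative to $\Pi$, the set $\varDelta$ is the set of roots of $\bq^\Pi$, with the same multiplicities.
\item[(B2)] $\varDelta_+(s_\gamma\Pi)=(\varDelta_+(\Pi)\setminus\{\gamma\})\cup\{-\gamma\}$. Hence $\varDelta_+(\Pi')\setminus\varDelta_+(\Pi)$ is finite for every base $\Pi'$.
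\item[(B3)] If the diagram of $\bq$ is connected, then so is that of $\bq^\Pi$.
\end{itemize}
The first two restate the facts quoted above. For (B3), note that $m_{\gamma\eta}=0$ when $\qti_{\gamma\eta}=1$. So a disconnected diagram stays disconnected under reflections, and reflections can be undone.

If $\varDelta$ is infinite, then \emph{there are infinitely many bases, and so infinitely many real roots}. Indeed, by (B2) every base $\Pi$ contains an element of $\varDelta_+$, and reflecting at it enlarges $\varDelta_+\setminus\varDelta_+(\Pi)$.

\section{Counting and constructing roots}\label{sec:count}

The first lemma is a quantitative form of the argument in \cite[Lemma 19]{R} and \cite[\S 2.3]{AAH1}. Part (b) appears in \cite[\S 2.3]{AAH2}.

\begin{lemma}\label{lem:count}
Assume that $\gdim\B<\infty$.
\begin{itemize}
\item[(a)] There is a constant $C$ such that, for all $n\ge2$, at most $C\log n$ roots, counted with multiplicity, have norm at most $n$.
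\item[(b)] Only finitely many roots $\beta$ have $\hgt(\beta)=\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
There are $c,d>0$ such that the part of $\B$ of total degree at most $n$ has dimension at most $cn^d$, for all $n\ge1$. Take $k$ elements of $L$ of total degree at most $n$. Their ordered products with exponents $0$ or $1$ are linearly independent, so $2^k\le c(kn)^d$. As $k^d=O(2^{k/2})$, this gives (a). If these elements have infinite height, then the products with exponents less than $e$ give $e^k\le c(ekn)^d$ for every $e\ge1$. Hence $k\le d$, which gives (b).
\end{proof}

The second lemma collects two standard consequences of the description of root vectors as braided commutators.

\begin{lemma}\label{lem:paths}
Assume that $\gdim\B<\infty$, and let $\Pi$ be a base.
\begin{itemize}
\item[(a)] Let $\beta$ be a root whose coordinate at some $\eta\in\Pi$ is $1$. Then there are roots $\eta=\beta_0,\beta_1,\dots,\beta_r=\beta$ with $\beta_j-\beta_{j-1}\in\Pi$ for $1\le j\le r$.
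\item[(b)] If $\gamma_0,\dots,\gamma_r\in\Pi$ is a shortest path from $\gamma_0$ to $\gamma_r$ in the diagram of $\bq^\Pi$, then $\gamma_0+\dots+\gamma_r$ is a root.
\end{itemize}
\end{lemma}

\begin{proof}
By (B1) we may assume that $\Pi$ is the canonical basis. Fix $k\in\I$. Let $\B'$ be the subalgebra generated by the $x_i$, $i\ne k$, and let $Z$ be the span of the elements
\[
(\ad_cx_{i_r})\cdots(\ad_cx_{i_1})x_k,\qquad r\ge0,\quad i_1,\dots,i_r\ne k.
\]
The part of $\B$ of degree one in $x_k$ is $\B'x_k\B'=Z\B'$.

We check that the multiplication $Z\ot\B'\to Z\B'$ is injective. Let $\pi\colon\B\to\B'$ be the projection onto degree zero in $x_k$, and let $\delta=(\id\ot\pi)\Delta$. By induction on $r$, we have $\delta(z)=z\ot1$ for $z\in Z$. Take a sum $\sum z_jb_j$ with $0\ne z_j\in Z$ and with $b_j\in\B'$ homogeneous and linearly independent. The part of $\delta(\sum z_jb_j)$ of highest total degree in the second factor is the sum of the $z_j\ot b_j$ with $b_j$ of highest total degree. It is nonzero, as required.

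Comparing the terms of degree one in $t_k$ in \eqref{eq:hilbert}, we conclude that a vector $\beta$ with $k$-th coordinate $1$ is a root if and only if $Z$ is nonzero in degree $\beta$. For (a), take $\eta=\alpha_k$ and a nonzero iterated commutator of degree $\beta$. The degrees of its inner commutators are the roots $\beta_j$.

For (b), write $\gamma_j=\alpha_{i_j}$ and take $k=i_0$. Put $z_0=x_k$ and $z_j=(\ad_cx_{i_j})z_{j-1}$. Among $i_0,\dots,i_{j-1}$, only $i_{j-1}$ is adjacent to $i_j$. So the component of $\Delta(z_j)$ whose first factor has degree $\alpha_{i_j}$ is
\[
(1-\qti_{i_{j-1}i_j})\,x_{i_j}\ot z_{j-1}.
\]
By induction $z_r\ne0$, and its degree is a root.
\end{proof}

\section{Higher rank case}\label{sec:higher}

In this section we treat all ranks $\theta\ge3$ at once, for every type of braiding.

\begin{theorem}\label{thm:reduction}
If Theorem \ref{thm:main} holds in rank two, then it holds in every rank.
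\end{theorem}

The proof uses one further lemma, which is placed after it.

\begin{proof}
Suppose that $\gdim\B<\infty$ and that $\varDelta$ is infinite. Passing to a component, we may assume that the diagram is connected; clearly $\theta\ge2$. For a base $\Pi$, write $\|\Pi\|=\max_{\gamma\in\Pi}|\gamma|$.

Fix an integer $k\ge2$ and a set $S$ of $k^2$ real roots. For each $\alpha\in S$, Lemma \ref{lem:walk} provides pairwise distinct bases $\Pi^\alpha_0,\Pi^\alpha_1,\dots$ containing $\alpha$, such that each element of $\Pi_{j+1}^\alpha$ has a coordinate equal to $\pm1$ relative to $\Pi_j^\alpha$. Put $n_0=\max_{\alpha\in S}\|\Pi_0^\alpha\|$ and
\[
W_n=\{\beta\in\varDelta: n<|\beta|\le4\theta kn\}.
\]

\begin{claim}
For every $n\ge n_0$, the set $W_n$ has at least $k$ elements.
\end{claim}

Only finitely many bases have norm at most $4n$. So for each $\alpha\in S$ we can choose $j=j(\alpha)$ with
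\[
\|\Pi_j^\alpha\|\le4n<\|\Pi_{j+1}^\alpha\|.
\]

Assume first that $\|\Pi^\alpha_{j+1}\|>4kn$ for some $\alpha\in S$. Then some root $\beta$ with $|\beta|>4kn$ has a coordinate equal to $1$ relative to $\Pi_j^\alpha$. By Lemma \ref{lem:paths}(a), there is a chain of roots that starts at norm at most $4n$, has steps of norm at most $4n$, and ends at $\beta$. For $1\le i\le k$, the first root of the chain with norm greater than $4in$ has norm at most $4(i+1)n$. These are $k$ distinct elements of $W_n$.

Assume now that $\|\Pi^\alpha_{j+1}\|\le4kn$ for all $\alpha\in S$. Given $\alpha$, pick $\eta\in\Pi_{j+1}^\alpha$ with $|\eta|>4n$. Since $|\alpha|\le n$, we have $\eta\ne\alpha$. By (B3) there is a shortest path $\alpha=\gamma_0,\gamma_1,\dots,\gamma_r=\eta$ in the diagram of this base. Put $\sigma_0=0$ and $\sigma_i=\gamma_1+\dots+\gamma_i$. As $\eta=\sigma_r-\sigma_{r-1}$, some $\sigma_i$ has norm greater than $2n$. By Lemma \ref{lem:paths}(b), both $\sigma_i$ and $\sigma_i+\alpha$ are roots. Their norms are greater than $n$ and at most $4\theta kn$. Thus every $\alpha\in S$ is a difference of two elements of $W_n$, and $(\#W_n)^2\ge k^2$. The claim follows.

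\medbreak

The sets $W_n$ with $n=n_0(4\theta k)^i$, $0\le i<p$, are pairwise disjoint. By the claim and Lemma \ref{lem:count}(a),
\[
kp\le C\log\bigl(n_0(4\theta k)^p\bigr)\qquad\text{for all }p\ge1.
\]
Letting $p\to\infty$ gives $k\le C\log(4\theta k)$. Since $C$ does not depend on $k$, this is false for large $k$.
\end{proof}

\subsection{On bases containing a given root}

The step from one base to the next in the lemma below is modelled on the elements used by Deodhar \cite{D} and by Brink and Howlett \cite{BH} for Coxeter groups. Geometrically, it moves along a wall of the Tits cone; compare the restricted arrangements in \cite{CMW}.

\begin{lemma}\label{lem:walk}
Assume that Theorem \ref{thm:main} holds in rank two, that $\gdim\B<\infty$ and that $\varDelta$ is infinite. Let $\alpha$ be a real root. Then there are pairwise distinct bases $\Pi_0,\Pi_1,\dots$, all containing $\alpha$, such that each element of $\Pi_{j+1}$ has a coordinate equal to $\pm1$ relative to $\Pi_j$.
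\end{lemma}

\begin{proof}
Let $\Pi_0$ be any base containing $\alpha$. Let $h$ be the linear form with $h(\alpha)=0$ and $h=1$ on $\Pi_0\setminus\{\alpha\}$. Suppose that $\Pi_j$ has been constructed. The form $h$ is positive on the infinite set $\varDelta_+(\Pi_0)\setminus\{\alpha\}$, which meets $\varDelta_+(\Pi_j)$ by (B2). Hence $h(\gamma)>0$ for some $\gamma\in\Pi_j$. Then $\gamma\ne\alpha$ and $\gamma\in\varDelta_+(\Pi_0)$. Put
\[
\Lambda=\Z\alpha+\Z\gamma,\qquad X=\{a\alpha+b\gamma\in\varDelta: a\ge0,\ b\ge1\}.
\]
We have $\varDelta\cap\Lambda=\{\pm\alpha\}\cup X\cup-X$ and $\gamma\in X\subseteq\varDelta_+(\Pi_0)$. By (B1) and \S\ref{subsec:roots}, $\varDelta\cap\Lambda$ is the set of roots of a Nichols algebra of rank two with finite GK-dimension. So $X$ is finite.

Starting from $\Pi_j$, reflect at an element of $X$ for as long as the current base contains one. By (B2), each reflection makes one more element of $X$ negative. So the process stops after at least one and at most $\#X$ steps. Let $\Pi_{j+1}$ be the resulting base. Then
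\[
\varDelta_+(\Pi_0)\setminus\varDelta_+(\Pi_j)\subsetneq\varDelta_+(\Pi_0)\setminus\varDelta_+(\Pi_{j+1}),
\]
so the bases constructed in this way are pairwise distinct.

All the reflections were at elements of $\Lambda$. Hence $\Pi_{j+1}$ consists of a basis $\{\gamma',\gamma''\}$ of $\Lambda$ and of one element of $\eta+\Lambda$ for each $\eta\in\Pi_j\setminus\{\alpha,\gamma\}$. The latter has coordinate $1$ at $\eta$. The root $\alpha$ is still positive, so $\alpha\in\N_0\gamma'+\N_0\gamma''$ and $\gamma',\gamma''\in\{\alpha\}\cup-X$. The elements of $-X$ have negative coordinate at $\gamma$, so $\gamma'$ and $\gamma''$ cannot both lie in $-X$. Thus one of them is $\alpha$. The other has coordinate $-1$ at $\gamma$, because together they form a basis of $\Lambda$.
\end{proof}

\section{Rank two case}\label{sec:rank2}

We now give a new proof of the main result of \cite{AAH2}. This section is independent of \S\ref{sec:higher}.

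\begin{theorem}\label{thm:rank2}
If $\theta=2$ and $\gdim\B<\infty$, then $\varDelta$ is finite.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:rank2}}

Suppose that $\varDelta$ is infinite, so that $\qti_{12}\ne1$. We reach a contradiction in four steps. The last two use Lemmas \ref{lem:support} and \ref{lem:clt}, which are proved afterwards.

\subsubsection{The labels are roots of unity}
Let $G\subset\Bbbk^\times$ be the group generated by $q_{11}$, $q_{22}$ and $\qti_{12}$, and let $\psi\colon G\to\Z$ be a homomorphism. By Lemma \ref{lem:count}(b), the quadratic form
\[
\beta=(a,b)\longmapsto\psi(q_{\beta\beta})=\psi(q_{11})a^2+\psi(\qti_{12})ab+\psi(q_{22})b^2
\]
vanishes on all but finitely many roots. The real roots are infinitely many primitive vectors, so the form vanishes on infinitely many lines. Hence $\psi=0$, and therefore $G$ is finite. Fix a multiple $N\ge5$ of its order.

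\subsubsection{A hyperbolic symmetry}\label{step:hyperbolic}
There are infinitely many bases, so two distinct ones, $\{\gamma_1,\gamma_2\}$ and $\{\gamma_1',\gamma_2'\}$, satisfy $\gamma_i\equiv\gamma_i'$ modulo $N$. Define $A\in\mathrm{GL}_2(\Z)$ by $A\gamma_i=\gamma_i'$. Then $A\ne\id$ and $A\equiv\id$ modulo $N$. It follows that $q_{A\beta,A\beta}=q_{\beta\beta}$ for all $\beta\in\Z^2$, so the two bases have the same diagram. By (B1), the map $A$ preserves $\varDelta$, the multiplicities and the heights.

Since $N\ge5$, we have $\det A=1$, and either $\tr A=2$ or $|\tr A|\ge3$. If $\tr A=2$, then $A^j\alpha_i=\alpha_i+j(A-\id)\alpha_i$. For some $i$ this is an infinite arithmetic progression of roots, which contradicts Lemma \ref{lem:count}(a). So, after replacing $A$ by $A^2$, its eigenvalues are irrational numbers $\lambda>1$ and $\lambda^{-1}$.

Let $\phi_\pm$ be nonzero real linear forms with $\phi_\pm\circ A=\lambda^{\pm1}\phi_\pm$. Neither vanishes at a point of $\Z^2\setminus\{0\}$. By an \emph{orbit} we mean an orbit of $\langle A\rangle$ in this set. Each orbit contains a point $m$ with $\lambda^{-1}\le|\phi_+(m)/\phi_-(m)|\le\lambda$. Comparing our norm with $\max(|\phi_+|,|\phi_-|)$, we find that such a point satisfies
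\begin{equation}\label{eq:orbit}
\kappa^{-1}\lambda^{|j|}|m|\le|A^jm|\le\kappa\lambda^{|j|}|m|,\qquad j\in\Z,
\end{equation}
where $\kappa$ depends only on $A$. Thus each orbit has $2\log_\lambda n+O(1)$ points of norm at most $n$. By Lemma \ref{lem:count}(a), \emph{$\varDelta$ is a finite union of orbits}.

\subsubsection{A linear relation}
We now regard $H$ as a function of two complex variables. Write $\log f_\beta(z)=\sum_{k\ge1}a_{\beta,k}z^k$. Here $f_\beta(z)$ is $1/(1-z)$ or $(1-z^e)/(1-z)$ with $2\le e\le N$. So the $a_{\beta,k}$ are real, $a_{\beta,1}=1$ and $|a_{\beta,k}|\le N/k$. By Lemma \ref{lem:count}(a), the logarithm of \eqref{eq:hilbert} converges absolutely for $|t_1|,|t_2|<1$. Hence $H$ is holomorphic and has no zeros on this bidisc.

Let $\T=\{\xi\in\C^2:|\xi_1|=|\xi_2|=1\}$ and $\T_N=\{\zeta\in\T:\zeta_1^N=\zeta_2^N=1\}$. By Lemma \ref{lem:support}, a monomial $t_1^at_2^b$ can occur in $1/H$ only if
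\[
q_{11}^{a(a-1)}q_{22}^{b(b-1)}\qti_{12}^{\,ab}=1.
\]
This fails when $a\equiv b\equiv1$ modulo $N$, because $\qti_{12}\ne1$. Therefore
\[
\sum_{\zeta\in\T_N}\frac{1}{\zeta_1\zeta_2\,H(\zeta t)}=0.
\]
No term of this sum is more than $N^2$ times as large as each of the others in absolute value. So, at every point $t$ of the bidisc,
\begin{equation}\label{eq:tie}
\min_{\zeta\ne\zeta'\in\T_N}\Bigl|\log|H(\zeta t)|-\log|H(\zeta't)|\Bigr|\le2\log N.
\end{equation}

\subsubsection{The contradiction}
For $m\in\Z^2\setminus\{0\}$, let $c_m$ be the sum of the numbers $\mult(\beta)a_{\beta,k}$ over all $\beta\in\varDelta$ and $k\ge1$ with $k\beta=m$. Then $c_{Am}=c_m=c_{-m}$ and $c_{\alpha_1}=c_{\alpha_2}=1$. Each of the finitely many orbits $\mathcal O\subseteq\varDelta$ contributes $O(1/k)$ on the orbit $k\mathcal O$, and these orbits are distinct for distinct $k$. Hence $c$ is square summable as a function on the set of orbits.

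Fix $\zeta\ne\zeta'$ in $\T_N$. For $0<r<1$ and $\xi\in\T$, formula \eqref{eq:hilbert} gives
\[
\log|H(r\zeta\xi)|-\log|H(r\zeta'\xi)|=\sum_{m\ne0}b_m\,r^{|m|}\xi^m,
\qquad b_m=\tfrac12c_m\bigl(\zeta^m-(\zeta')^m\bigr).
\]
The function $b$ is constant on orbits because $A\equiv\id$ modulo $N$. It is square summable on the set of orbits, nonzero at $\alpha_1$ or at $\alpha_2$, and satisfies $b_{-m}=\overline{b_m}$.

Take $r=\exp(-\lambda^{-n})$, and give $\T$ its Haar probability measure. By Lemma \ref{lem:clt}, the set of $\xi$ where the difference above has absolute value at most $2\log N$ has measure tending to $0$ as $n\to\infty$. There are finitely many pairs $\zeta\ne\zeta'$. So for large $n$ some point $t=r\xi$ violates \eqref{eq:tie}. \qed

\subsection{On the inverse of the Hilbert series}

The next lemma holds in any rank. It is a braided analogue of the constraint that the Casimir element imposes on Lie algebra homology \cite{Ko,GL}. For the degrees of defining relations, conditions of this kind appear in \cite{F,HZ}. The proof is a variant of the usual argument for the commutativity of Hopf algebra cohomology; see \cite{MPSW} for the braided setting.

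\begin{lemma}\label{lem:support}
For $m=\sum m_i\alpha_i$, put $Q(m)=q_{mm}\prod_iq_{ii}^{-m_i}$. If $Q(m)\ne1$, then the coefficient of $t^m$ in $1/H(t)$ is zero.
\end{lemma}

\begin{proof}
For a left $\B$-module $M$, write $\overline M=M/\sum_ix_iM$. Let $\epsilon\colon P\to\Bbbk$ be the minimal $\N_0^\theta$-graded free resolution of the trivial module. Then $\overline{P_a}=\Tor_a^\B(\Bbbk,\Bbbk)$, and taking Euler characteristics in each degree gives
\[
1/H(t)=\sum_{a,m}(-1)^a\dim\Tor_a^\B(\Bbbk,\Bbbk)_m\,t^m.
\]
Let $Q$ also denote the operator that multiplies by $Q(m)$ in degree $m$. It is enough to show that $Q$ is the identity on $\Tor^\B(\Bbbk,\Bbbk)$.

The coproduct makes $P\ot P$ a complex of $\B$-modules. For $u$ of degree $\mu\in\N_0^\theta$, the action is
\[
x_i\cdot(u\ot v)=x_iu\ot v+q_{\alpha_i\mu}\,u\ot x_iv.
\]
For any graded module $M$, the module $\B\ot M$ is free on $1\ot M$, since $y\cdot(1\ot v)$ equals $y\ot v$ plus terms of lower degree in the first factor. So $P\ot P$ is another free resolution of $\Bbbk$. The maps $p_1=\id\ot\epsilon$ and $p_2=\epsilon\ot\id$ from $P\ot P$ to $P$ both lift $\id_\Bbbk$. Hence they induce the same isomorphism $p$ from the homology of $\overline{P\ot P}$ to $\Tor^\B(\Bbbk,\Bbbk)$.

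For $u\in P_a$ of degree $\mu$ and $v\in P_b$ of degree $\nu$, set
\[
\tau(u\ot v)=(-1)^{ab}\,Q(\mu)\,q_{\mu\nu}\,v\ot u.
\]
This is a map of complexes of vector spaces. From $Q(\mu+\alpha_i)=Q(\mu)\qti_{\mu\alpha_i}$ we get
\[
\tau\bigl(x_i\cdot(u\ot v)\bigr)=\qti_{\mu\alpha_i}\;x_i\cdot\tau(u\ot v),
\]
so $\tau$ descends to $\overline{P\ot P}$. Finally, $p_1\tau=p_2$ and $p_2\tau=Qp_1$. On homology these identities read $p\tau=p$ and $p\tau=Qp$. Since $p$ is bijective, $Q$ is the identity.
\end{proof}

\subsection{A central limit lemma}

We end with a version of Leonov's central limit theorem for toral automorphisms \cite{L}; see also \cite[\S 2.3]{CC}. We include the proof, which follows his method of cumulants.

\begin{lemma}\label{lem:clt}
Let $A\in\mathrm{SL}_2(\Z)$ have eigenvalues $\lambda>1$ and $\lambda^{-1}$. Let $b\colon\Z^2\setminus\{0\}\to\C$ be constant on orbits, with $b_{-m}=\overline{b_m}$. Assume that the sum $\sigma^2=\sum_{\mathcal O}|b_{\mathcal O}|^2$ over all orbits is finite and nonzero. Put
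\[
X_n(\xi)=\sum_{m\ne0}b_m\exp(-\lambda^{-n}|m|)\,\xi^m,\qquad\xi\in\T.
\]
Then $X_n/\sqrt{2n}$ converges in distribution to the centered normal law of variance $\sigma^2$. In particular, for each fixed $R$, the measure of $\{|X_n|\le R\}$ tends to $0$.
\end{lemma}

\begin{proof}
By \eqref{eq:orbit}, we have $\sum_{m\in\mathcal O}\exp(-2\lambda^{-n}|m|)\le2n+O(1)$, uniformly in $\mathcal O$. Discard all orbits outside a large finite family stable under $m\mapsto-m$. By Parseval's identity, this changes $X_n/\sqrt{2n}$ arbitrarily little in $L^2$, uniformly in $n$. It also changes $\sigma$ arbitrarily little. So we may assume that $b$ is supported on finitely many orbits.

The eigenvalues of $A$ are positive, so no orbit equals its negative. We can therefore choose a set $F=-F$ of representatives of these orbits. Put
\[
Y_j(\xi)=\sum_{m\in F}b_m\,\xi^{A^jm},\qquad S_n=\sum_{|j|\le n}Y_j.
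\]
The $Y_j$ are real, uniformly bounded and pairwise orthogonal, with mean $0$ and variance $\sigma^2$. By \eqref{eq:orbit},
\[
|X_n-S_n|\le\sum_{m\in F}|b_m|\Bigl(\sum_{|j|\le n}\lambda^{-n}|A^jm|+\sum_{|j|>n}\exp(-\lambda^{-n}|A^jm|)\Bigr)=O(1).
\]
The variance of $S_n/\sqrt{2n}$ tends to $\sigma^2$. By the method of moments, it is enough to show that its cumulants of each order $k\ge3$ tend to $0$. We show that the $k$-th cumulant of $S_n$ is $O(n)$.

Let $j_1\le\dots\le j_k$ be integers with a gap $j_{s+1}-j_s\ge K$. Suppose that $\sum_iA^{j_i}m_i=0$, where $m_i\in F\cup\{0\}$. The lattice point
\[
w=\sum_{i\le s}A^{j_i-j_s}m_i=-\sum_{i>s}A^{j_i-j_s}m_i
\]
satisfies $|\phi_+(w)|\le kM$ and $|\phi_-(w)|\le kM\lambda^{-K}$, where $M$ bounds $|\phi_\pm|$ on $F$. Only finitely many lattice points satisfy $|\phi_\pm|\le kM$, and $\phi_-$ vanishes at none of them except $0$. So there is a $K$, depending only on $A$, $F$ and $k$, that forces $w=0$.

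Fix this $K$, and write $\E$ for the integral over $\T$. Expanding the products, we obtain for every $J\subseteq\{1,\dots,k\}$
\[
\E\prod_{i\in J}Y_{j_i}=\Bigl(\E\prod_{i\in J,\ i\le s}Y_{j_i}\Bigr)\Bigl(\E\prod_{i\in J,\ i>s}Y_{j_i}\Bigr).
\]
The joint cumulant of $Y_{j_1},\dots,Y_{j_k}$ is a universal polynomial in these moments. So it takes the same value as for two independent groups of variables, namely $0$.

The $k$-th cumulant of $S_n$ is the sum of the joint cumulants over all $k$-tuples of integers in $[-n,n]$. These are uniformly bounded, and only $O(n)$ tuples have no gap of length at least $K$ once they are put in increasing order. The lemma follows.
\end{proof}

\end{document}
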